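\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Semigroup models and the height of random trees]{Semigroup models and the logarithmic correction to the height of random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flajolet and Odlyzko proved that the average height of a binary tree with $n$ vertices is $2\sqrt{\pi n}+O(n^{1/4+\eta})$. We determine the error term, for binary trees and for every critical size-conditioned Galton--Watson tree whose offspring $\xi$ has a finite third moment. The second term is an explicit multiple of $\log n$, and it is followed by a constant precisely when $\E[\xi^3\log^+\xi]<\infty$. We also obtain the sharp rate of convergence to the theta law, a second-order local limit theorem, and the second term of the variance. The proofs compare the orbits of a family of holomorphic maps with semigroup trajectories, uniformly in the parameter.
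\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical theorem in the study of random trees says that the height of a tree with $n$ vertices, divided by $\sqrt n$, follows the theta law in the limit. It was proved for labelled trees by R\'enyi and Szekeres \cite{RS}, and for binary trees and other simply generated families by Flajolet and Odlyzko \cite{FO}. Local versions appear in \cite{FGOR,KP}, and convergence of the distribution and of all moments is known whenever the offspring variance is finite \cite{Aldous,ADJ}. These results describe the leading order. For the average height of binary trees, \cite{FO} gives
\begin{equation}\label{eq:FO}
2\sqrt{\pi n}+O(n^{1/4+\eta}),\quad\text{for every }\eta>0.
\end{equation}
To our knowledge, the true order of the error in \eqref{eq:FO} has remained open since 1982, as has the corresponding question for labelled trees.

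Much more is known for plane trees, whose average height was computed up to $o(1)$ by de Bruijn, Knuth and Rice \cite{BKR}. The reason is dynamical. Trees of bounded height are counted by iterating a holomorphic map. For plane trees this is a M\"obius map, so it belongs to an explicit flow. In general no such flow is available.

Christodoulou and Zarvalis \cite{CZ}, extending work of Bracci and Roth \cite{BR}, deal with the absence of a flow by \emph{semigroup-fication}. They discard most of the unit disc $\D$, keep a region through which the orbit approaches the boundary, and there replace the orbit by a semigroup trajectory. Our approach to the height problem shares with theirs the general idea of comparing an orbit with a trajectory. The theorems of \cite{CZ} concern a single map, whereas we need a family whose fixed point tends to $\partial\D$. We prove an approximate comparison with an explicit flow that is uniform in the parameter.

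Throughout, $\xi$ is a non-negative integer-valued random variable with generating function $f$, such that
\[
\E\xi=1,\qquad \sigma^2=\operatorname{Var}\xi>0,\qquad \E\xi^3<\infty .
\]
Let $d$ be the greatest common divisor of the support of $\xi$, and put
\[
a=\frac{\sigma^2}{2},\qquad \beta=\frac{f'''(1)}{6a^2},\qquad \rho=1-\beta=1-\frac{2f'''(1)}{3\sigma^4},\qquad \alpha=\beta-\frac1a .
\]
Let $\cT$ be the Galton--Watson tree with offspring $\xi$. We write $|\cT|$ for its number of vertices and $H$ for its height, measured in edges. For large $n\equiv1\pmod d$, we let $H_n$ have the law of $H$ given $|\cT|=n$, and we set $N=\sqrt{n/a}$. All limits in $n$ are taken along such integers. The families considered in \cite{FO} correspond to variables $\xi$ with an exponential moment.

The generating functions $T_h(z)=\E[z^{|\cT|};H<h]$ satisfy
\begin{equation}\label{eq:rec}
T_0=0,\qquad T_{h+1}(z)=zf(T_h(z)),
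\end{equation}
so they form the orbit of $0$ under the map $zf$. We use \eqref{eq:rec} to define $T_h(z)$ for $|z|>1$ as well, for as long as the orbit stays in $\D$. The orbit for $z=1$ will serve as a clock. We write
\[
Q_h=\P(H\ge h)=1-T_h(1),\qquad \theta_h=\frac1{aQ_h},\qquad C_h=\theta_h-h-\rho\log h .
\]

Our model is the M\"obius flow generated by the vector field $k^2-v^2$, where $k$ lies in the sector $\Sigma=\{w\neq0:|\arg w|\le\pi/3\}$. Its trajectory issuing from $\infty$, and a correction term, are
\[
V(t,k)=k\coth kt,\qquad U(t,k)=\frac{k^2}{\sinh^2kt}\,\log\frac{\sinh kt}{kt}.
\]
We put $Y=V-k-\rho U$.

\begin{main}\label{thm:A}
There exist $k_0,c>0$, an integer $h_0$, and a bounded non-decreasing function $\omega$ with $\omega(0+)=0$, for which the following holds. Let $k\in\Sigma$ with $|k|\le k_0$, and put $z=1-k^2/a$ and $\eps_h=1/\theta_h+|k|$. Then the orbit $\{T_h(z)\}$ stays in $\D$ and converges, locally uniformly in $k$, to a point $T(z)$. Moreover:
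\begin{enumerate}[label=\textup{(\alph*)}]
\item $|a(1-T(z))-k-\alpha k^2/2|\le\omega(|k|)|k|^2$;
\item for $h\ge h_0$, the numbers $R_h=a(T(z)-T_h(z))-Y(\theta_h,k)$ satisfy
\[
|R_h|\le\omega(\eps_h)|k|^2e^{-c|k|h},\qquad |R_{h+1}-R_h|\le\omega(\eps_h)\eps_h|k|^2e^{-c|k|h}.
\]
\end{enumerate}
\end{main}

Theorem \ref{thm:A} covers values of $z$ outside the closed disc, although $f$ need not extend beyond it. This is possible because the orbit remains in a Stolz angle at $1$.

To state our first application, let $\cH$ be the upward oriented contour made of the arc $\{|\zeta|=1,\ |\arg\zeta|\le2\pi/3\}$ and the rays $\{|\zeta|\ge1,\ \arg\zeta=\pm2\pi/3\}$. For $x>0$ define
\begin{align*}
\Theta(x)&=1+2\sum_{j\ge1}(1-2j^2x^2)e^{-j^2x^2},\\
\Xi(x)&=\frac1{i\sqrt\pi}\int_{\cH}\frac{\zeta e^\zeta}{\sinh^2(x\sqrt\zeta)}\log\frac{\sinh(x\sqrt\zeta)}{\sqrt\zeta}\,d\zeta .
\end{align*}
Here $\Theta$ is the theta distribution function. Put $L_n=\rho\log N+C_{\lfloor N\rfloor}$. We will see in Lemma \ref{lm:clock} that $L_n=\frac\rho2\log n+o(\log n)$.

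\begin{main}\label{thm:B}
Write $x=h/N$. There exists $c>0$ such that, uniformly in $h\ge1$,
\begin{equation}\label{eq:B1}
\P(H_n<h)=\Theta(x)+\frac{L_n\Theta'(x)+\rho\,\Xi(x)}{N}+o(N^{-1})e^{-cx}.
\end{equation}
Uniformly for $x$ in compact subsets of $(0,\infty)$, we also have
\begin{equation}\label{eq:B2}
\P(H_n=h)=\frac{\Theta'(x)}N+\frac{(L_n+\frac12)\Theta''(x)+\rho\,\Xi'(x)}{N^2}+o(N^{-2}).
\end{equation}
\end{main}

Thus the main departure from the theta law is a deterministic shift of the height by $-L_n$. This gives the exact rate of convergence when $\rho\ne0$.

\begin{cor}\label{cor:rate}
We have
\[
\sup_{h\ge1}\,|\P(H_n<h)-\Theta(h/N)|=\bigl(|\rho|\,\|\Theta'\|_\infty+o(1)\bigr)\frac{\log N}{N}.
\]
\end{cor}

Our main result concerns the average height. Euler's constant is denoted by $\gamma$.

\begin{main}\label{thm:C}
We have
\begin{equation}\label{eq:C}
\E H_n=\frac{\sqrt{2\pi n}}{\sigma}-\frac\rho2\Bigl(\log\frac{2n}{\sigma^2}+\gamma\Bigr)-C_{\lfloor N\rfloor}-\frac12+o(1),
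\end{equation}
where $C_{\lfloor N\rfloor}=o(\log n)$. If $\E[\xi^3\log^+\xi]<\infty$, then $C_{\lfloor N\rfloor}$ has a finite limit $C_\infty$. Otherwise it tends to $+\infty$.
\end{main}

For plane trees $f(s)=1/(2-s)$, so $\rho=0$ and $C_\infty=1$. Then \eqref{eq:C} reads $\sqrt{\pi n}-\frac32+o(1)$, which is the formula of \cite{BKR} with height measured in edges. Binary trees correspond to $f(s)=(1+s)^2/4$ and $\rho=1$. Rooted labelled trees correspond to $f(s)=e^{s-1}$ and $\rho=1/3$. Their average heights are therefore, respectively,
\[
2\sqrt{\pi n}-\tfrac12\log n-b_1+o(1)\qquad\text{and}\qquad \sqrt{2\pi n}-\tfrac16\log n-b_2+o(1).
\]
Numerical iteration of $f$ gives $b_1\approx4.25$ and $b_2\approx2.51$. In particular, the error in \eqref{eq:FO} is asymptotic to $-\frac12\log n$.

The logarithm cancels in the variance, and the third moment alone determines the second term.

\begin{cor}\label{cor:var}
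We have
\[
\operatorname{Var}H_n=\Bigl(\frac{\pi^2}3-\pi\Bigr)N^2-2\sqrt\pi\,(1-\log2)\,\rho N+o(N).
\]
\end{cor}

Several ingredients have a long history. The study of \eqref{eq:rec} near $z=1$ is the method of \cite{FO}, and our contour is that of singularity analysis \cite{FO2}. The logarithm in the expansion of a single parabolic orbit is classical \cite{Sz}. Comparison with a vector field is standard for perturbations of analytic parabolic germs \cite{Sh,MRR}. Janson \cite{Janson} used the fact that $T$ continues beyond $\D$ without exponential moments. What we add is the error bound in Theorem \ref{thm:A}, which is $o(|k|^2)$ and decays exponentially in $|k|h$. It comes from running the model on the exact clock $\theta_h$. We do not treat offspring laws with an infinite third moment.

\subsection*{Structure of the article}
Section \ref{s:prelim} collects facts about generating functions and Hankel integrals, and Section \ref{s:clock} analyses the clock. The model is studied in Section \ref{s:model}, and Theorem \ref{thm:A} is proved in Section \ref{s:compare}. Theorem \ref{thm:B} and Corollary \ref{cor:rate} are derived in Section \ref{s:dist}, and Theorem \ref{thm:C} and Corollary \ref{cor:var} in Section \ref{s:mom}.

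\section{Preliminaries}\label{s:prelim}

The letter $c$ denotes a positive constant, and $\omega$ a bounded non-decreasing function with $\omega(0+)=0$. Both depend only on $f$, as do implied constants, and both may change from line to line.

\subsection{Generating functions}
Each $T_h$ is holomorphic on the open set where it is defined. On $\overline\D$ we have $|T_h|\le T_h(1)<1$, and $T_h$ converges to $T(z)=\E z^{|\cT|}$. If $\lambda^d=1$, then $f(\lambda s)=f(s)$, and so
\begin{equation}\label{eq:sym}
T_h(\lambda z)=\lambda T_h(z).
\end{equation}

\begin{lm}\label{lm:away}
Let $z_0\in\overline\D$ with $z_0^d\ne1$. In a neighbourhood of $z_0$, all the $T_h$ are defined, and they converge to a limit $T$ with $T-T_h=O(e^{-ch})$. The constants may depend on $z_0$.
\end{lm}

\begin{proof}
The variable $|\cT|$ takes the value $j+1$ with positive probability for each $j$ in the support of $\xi$, including $j=0$. Hence $|T(z_0)|=1$ would force $z_0^d=1$. So $|T(z_0)|<1$ and
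\[
|z_0f'(T(z_0))|\le f'(|T(z_0)|)<1 .
\]
For $z$ close to $z_0$, the map $zf$ is therefore a uniform contraction of a fixed small disc about $T(z_0)$ into itself. Some $T_j(z_0)$ lies in this disc, and the same holds for $T_j(z)$ when $z$ is close to $z_0$.
\end{proof}

\subsection{Hankel integrals}
For a function $\Phi(\kappa)$ of polynomial growth on $\Sigma\cap\{|\kappa|\ge1\}$, put
\[
\cL[\Phi]=\frac{2\sqrt\pi}{2\pi i}\int_{\cH}e^\zeta\,\Phi(\sqrt\zeta)\,d\zeta .
\]
Hankel's formula reads $\cL[\kappa^{2s}]=2\sqrt\pi/\Gamma(-s)$. Together with its derivatives in $s$, it gives
\begin{equation}\label{eq:L}
\begin{gathered}
\cL[1]=\cL[\kappa^2]=0,\qquad \cL[\kappa]=-1,\qquad \cL[\kappa^{-1}]=2,\\
\cL[\log\kappa]=-\sqrt\pi,\qquad \cL[\log^2\kappa]=\gamma\sqrt\pi,\qquad \cL[\kappa(\log2\kappa-1)]=\gamma/2 .
\end{gathered}
\end{equation}
We also use the standard inverse Laplace transform $\cL[\kappa e^{-2y\kappa}]=(2y^2-1)e^{-y^2}$, for $y\ge0$. Expanding $\coth$ in exponentials, we obtain
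\begin{equation}\label{eq:ThetaL}
\Theta(x)=-\cL[V(x,\kappa)],\qquad \Xi_0(x):=\cL[U(x,\kappa)]=\Xi(x)-\Theta'(x)\log x .
\end{equation}

\begin{lm}\label{lm:special}
The functions $\Theta,\Xi_0,\Xi$ and each of their derivatives are $O(e^{-c/x^2})$ as $x\to0$. The functions $1-\Theta,\Xi_0,\Xi$ and each of their derivatives are $O(e^{-cx})$ as $x\to\infty$. Moreover,
\begin{align*}
\int_0^\infty(1-\Theta)\,dx&=\sqrt\pi, & \int_0^\infty x(1-\Theta)\,dx&=\frac{\pi^2}6,\\
\int_0^\infty\Xi\,dx&=\frac\gamma2, & \int_0^\infty x\,\Xi\,dx&=\sqrt\pi\Bigl(\frac\gamma2+1-\log2\Bigr).
\end{align*}
\end{lm}

\begin{proof}
We have $1-\Theta=\cL[V-\kappa]$. On $\cH$ we have $\operatorname{Re}\kappa\ge|\kappa|/2\ge1/2$, which gives the decay at infinity.

Every derivative of $\Theta$ or $\Xi_0$ has the form $x^{-j}\cL[\varphi(\kappa x)]$, where $\varphi$ is even and holomorphic in $|w|<\pi$ and has polynomial growth in $\Sigma$. For $x<1$, the part of $\cH$ inside $|\zeta|\le x^{-2}$ can thus be replaced by the chord on which $\operatorname{Re}\zeta=-x^{-2}/2$. This gives the decay at $0$.

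For the integrals, write $V=V(x,\kappa)$, $W=V^2-\kappa^2$ and $\Lambda=\log(\kappa^{-1}\sinh\kappa x)$. Then $\Xi=\cL[W\Lambda]$, $\partial_x\Lambda=V$ and $\partial_xV=-W$. In particular, $\Lambda-\kappa x$ is a primitive of $V-\kappa$, and $\kappa^2x-V\Lambda-V$ is a primitive of $W\Lambda$. As $\delta\to0$, we find
\begin{align*}
\int_\delta^\infty(V-\kappa)\,dx&\equiv-\log\kappa, & \int_\delta^\infty x(V-\kappa)\,dx&\equiv\frac{\pi^2}{12\kappa},\\
\int_\delta^\infty W\Lambda\,dx&\equiv\kappa(\log2\kappa-1), & \int_\delta^\infty xW\Lambda\,dx&\equiv\tfrac12\log^2\kappa-(1-\log2)\log\kappa .
\end{align*}
Here $\equiv$ means equality up to a term independent of $\kappa$ and an error that tends to $0$ and is bounded by a fixed polynomial in $|\kappa|$. For the two integrals on the right, substitute $y=\kappa x$ and use $\int_0^\infty y(\coth y-1)\,dy=\pi^2/12$ and, as $s\to0$,
\begin{align*}
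\int_s^\infty\frac{y\,dy}{\sinh^2y}&=1-\log2s+o(1),\\
\int_s^\infty\frac{y\log\sinh y}{\sinh^2y}\,dy&=-\tfrac12\log^2s+\text{const}+o(1).
\end{align*}
Now apply $\cL$. Fubini's theorem, dominated convergence and \eqref{eq:L} give the four values.
\end{proof}

\section{The parabolic orbit}\label{s:clock}

We work in the coordinate $v=a(1-s)$, which takes $\D$ to the disc $|v-a|<a$. In this coordinate $f$ becomes $g(v)=a(1-f(1-v/a))$, and
\begin{equation}\label{eq:exact}
g(1/\theta_h)=1/\theta_{h+1}.
\end{equation}
Since $f'''$ is continuous on $\overline\D$, as $v\to0$ in this disc we have
\begin{equation}\label{eq:g}
g(v)=v-v^2+\beta v^3+r(v),\qquad r(v)=o(|v|^3),\qquad r'(v)=o(|v|^2).
\end{equation}

\begin{lm}\label{lm:clock}
The sequence $\theta_h$ is increasing, and as $h\to\infty$,
\[
\theta_{h+1}-\theta_h=1+\frac\rho{\theta_h}+o\Bigl(\frac1h\Bigr),\qquad \theta_h=h+O(\log h),\qquad C_{h+1}-C_h=o\Bigl(\frac1h\Bigr).
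\]
If $\E[\xi^3\log^+\xi]<\infty$, then $C_h$ has a finite limit. Otherwise $C_h\to+\infty$.
\end{lm}

\begin{proof}
The probabilities $Q_h$ decrease to $0$. Taking reciprocals in \eqref{eq:g} and using \eqref{eq:exact}, we get
\[
\theta_{h+1}-\theta_h=1+\frac{\rho}{\theta_h}+\delta_h+O(\theta_h^{-2}),\qquad \delta_h=-\theta_h^2\,r(1/\theta_h)=o(1/\theta_h).
\]
It follows in turn that $\theta_h\sim h$, that $\theta_h=h+O(\log h)$, and that
\begin{equation}\label{eq:Cinc}
C_{h+1}-C_h=\delta_h+O(h^{-2}\log h).
\end{equation}

Put $\mu(s)=f'''(1)-f'''(1-s)$ for $0\le s\le1$. This function is non-decreasing and concave, with $\mu(0)=0$. For $0<u<1$, Taylor's formula gives
\[
-r(au)=\frac a2\int_0^u(u-s)^2\mu(s)\,ds\asymp u^3\mu(u).
\]
Thus $\delta_h\ge0$ and $\delta_h\asymp\mu(1/h)/h$. Hence $\sum\delta_h$ converges if and only if
\[
\int_0^1\frac{\mu(s)}s\,ds=\sum_{j\ge4}j(j-1)(j-2)\,\P(\xi=j)\Bigl(1+\frac12+\dots+\frac1{j-3}\Bigr)
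\]
is finite. The last assertion now follows from \eqref{eq:Cinc}.
\end{proof}

\section{The model semigroup}\label{s:model}

Let $\Sigma^*=\Sigma\cup\{|w|\le3/2\}$. The functions $V$ and $U$ are defined whenever $t>0$ and $kt\in\Sigma^*$. Near $k=0$ they are even and holomorphic in $k$, with $V(t,0)=1/t$ and $U(t,0)=0$. With $W=V^2-k^2$, direct differentiation gives
\begin{equation}\label{eq:ode}
\partial_tV=-W,\qquad \partial_t^2V=2VW,\qquad \partial_tU=-2VU+W(V-1/t).
\end{equation}
The next lemma shows that the trajectory approaches the boundary non-tangentially, uniformly in $k$.

\begin{lm}\label{lm:traj}
There exist $0<c_0\le c_0'$ such that, for $kt\in\Sigma^*$ and $\eps=1/t+|k|$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\operatorname{Re}V\ge c_0\eps$ and $|V|\le c_0'\eps$;
\item for $0\le j\le3$,
\[
\partial_t^j(V-k)=O(t^{-1-j}e^{-c|k|t}),\qquad \partial_t^jU=O(t^{-2-j}e^{-c|k|t}).
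\]
\end{enumerate}
\end{lm}

\begin{proof}
Write $w=kt=x+iy$, so that $tV=w\coth w$ and
\[
\operatorname{Re}(w\coth w)=\frac{x\sinh2x+y\sin2y}{\cosh2x-\cos2y}.
\]
If $w\ne0$ and $|y|\le\pi/2$, the numerator is positive for $w\in\Sigma^*$. If $w\in\Sigma$ and $|y|>\pi/2$, then $x\ge|y|/\sqrt3>0.9$. So $x\sinh2x>\sqrt3\,x\ge|y|$, and the numerator is again positive. Since $w\coth w$ equals $1$ at $0$ and is asymptotic to $w$ at infinity in $\Sigma$, part (a) follows by compactness.

Both $t(V-k)$ and $t^2U$ are functions of $w$ alone. They are holomorphic near $\Sigma^*$, and they and their derivatives decay exponentially in $\Sigma$. This gives (b).
\end{proof}

For $z=1-k^2/a$, the map $zf$ takes the form
\[
G_k(v)=k^2+(1-k^2/a)\,g(v).
\]
We only use it on the compact convex sets
\[
S(\eps)=\{v:\operatorname{Re}v\ge c_0\eps/2,\ |v|\le4c_0'\eps\},
\]
which lie in the disc $|v-a|<a$ when $\eps$ is small. For small $\eps$, $|k|\le\eps$ and $v\in S(\eps)$, the expansion \eqref{eq:g} yields
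\begin{align}
G_k(v)&=v+k^2-v^2-k^2v/a+\beta v^3+O(\omega(\eps)\eps^3),\label{eq:G}\\
G_k'(v)&=1-2v+3\beta v^2-k^2/a+O(\omega(\eps)\eps^2).\label{eq:G'}
\end{align}
In particular, there is a fixed $c_1>0$ such that
\begin{equation}\label{eq:contr}
|G_k'(v)|\le1-c_1\eps,\qquad G_k'(v)-1=O(\eps).
\end{equation}

We compare the orbit of $G_k$ with the points
\[
m_h=V(\theta_h,k)-\rho\,U(\theta_h,k)+\alpha k^2/2 .
\]
From here until the end of Section \ref{s:compare}, the functions $V,W,U$ are evaluated at $(\theta_h,k)$, and $\eps_h=1/\theta_h+|k|$.

\begin{lm}\label{lm:step}
Suppose that $\eps_h$ is small, and that $k\in\Sigma$ or $|k|\theta_h\le1$. Then
\[
m_{h+1}-m_h=-W+\beta VW+2\rho VU+O\bigl(\omega(\eps_h)\eps_h^3e^{-c|k|h}\bigr).
\]
\end{lm}

\begin{proof}
Put $\Delta=\theta_{h+1}-\theta_h$. By Lemma \ref{lm:clock}, $\Delta=1+\rho/\theta_h+O(\omega(\eps_h)\eps_h)$, and $kt\in\Sigma^*$ for $\theta_h\le t\le\theta_{h+1}$. Taylor's formula, \eqref{eq:ode} and Lemma \ref{lm:traj} give
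\[
m_{h+1}-m_h=-W\Delta+VW\Delta^2-\rho\bigl(-2VU+W(V-1/\theta_h)\bigr)\Delta+O(\eps_h^4e^{-c|k|h}).
\]
After substituting for $\Delta$, the two terms $\rho W/\theta_h$ cancel. The coefficient of $VW$ is $1-\rho=\beta$.
\end{proof}

The following lemma is where the choice of clock matters. The model is exact at $k=0$, and so its defect gains a factor $|k|^2/\eps_h^2$.

\begin{lm}\label{lm:defect}
If $k\in\Sigma$ and $\eps_h$ is small, then $D_h(k)=G_k(m_h)-m_{h+1}$ satisfies
\[
|D_h(k)|\le\omega(\eps_h)\,\eps_h|k|^2 .
\]
\end{lm}

\begin{proof}
Assume first that $k\in\Sigma$ or $|k|\theta_h\le1$. We have $m_h=V+O(\eps_h^2)$, so $m_h\in S(\eps_h)$. By \eqref{eq:G},
\[
G_k(m_h)-m_h=k^2-V^2+2\rho VU-(\alpha+1/a)k^2V+\beta V^3+O(\omega(\eps_h)\eps_h^3).
\]
Since $\alpha+1/a=\beta$, the main terms equal $-W+2\rho VU+\beta VW$. Lemma \ref{lm:step} then gives
\begin{equation}\label{eq:crude}
|D_h(k)|\le\omega(\eps_h)\eps_h^3 .
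\end{equation}
If $|k|\theta_h\ge1$, then $\eps_h\le2|k|$ and we are done.

On the disc $|k|\le1/\theta_h$, the function $D_h$ is even and holomorphic, and $D_h(0)=0$ by \eqref{eq:exact}. By \eqref{eq:crude} it is at most $8\omega(2/\theta_h)\theta_h^{-3}$ there. The Schwarz Lemma gives
\[
|D_h(k)|\le8\omega(2/\theta_h)\,\theta_h^{-1}|k|^2,
\]
which is the required bound.
\end{proof}

\section{Comparing orbits with trajectories}\label{s:compare}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $v_h=a(1-T_h(z))$, so that $v_{h+1}=G_k(v_h)$, and put $E_h=v_h-m_h$. Choose $h_0$ large and $k_0$ small, so that the results of Section \ref{s:model} apply and $|m_h-V|\le c_0\eps_h/4$ whenever $h\ge h_0$ and $|k|\le k_0$.

\smallskip
\emph{Step 1: the orbit follows the trajectory.}
Near $k=0$, the function $E_{h_0}$ is defined, even and holomorphic, and it vanishes at $0$. After decreasing $k_0$, we therefore have $|E_{h_0}|\le B|k|^2$ for some constant $B$. We may take $B\ge\sup\omega/c_1$, where $\omega$ is the function in Lemma \ref{lm:defect}. Decrease $k_0$ again so that $Bk_0\le c_0/4$.

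Suppose that $|E_h|\le B|k|^2$ for some $h\ge h_0$. Then
\begin{equation}\label{eq:near}
|v_h-V|\le c_0\eps_h/2,
\end{equation}
so both $v_h$ and $m_h$ lie in the convex set $S(\eps_h)$. Hence $v_{h+1}$ is defined, and
\[
E_{h+1}=G_k(v_h)-G_k(m_h)+D_h(k).
\]
By \eqref{eq:contr} and Lemma \ref{lm:defect},
\begin{equation}\label{eq:Erec}
|E_{h+1}|\le(1-c_1\eps_h)|E_h|+\omega(\eps_h)\eps_h|k|^2\le B|k|^2 .
\end{equation}
By induction, the whole orbit stays in $\D$, and \eqref{eq:near} and \eqref{eq:Erec} hold for all $h\ge h_0$.

Given $\delta>0$, choose $h_1\ge h_0$ with $\omega(2/\theta_{h_1})\le c_1\delta$. For $|k|\le1/\theta_{h_1}$ and $h\ge h_1$, iterating \eqref{eq:Erec} gives
\[
|E_h|\le\Bigl(\delta+B\prod_{j=h_1}^{h-1}(1-c_1/\theta_j)\Bigr)|k|^2 .
\]
The product tends to $0$, because $\theta_j\sim j$. Thus $E_h/k^2\to0$ as $\eps_h\to0$. With a new $\omega$, we obtain
\begin{equation}\label{eq:E}
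|E_h|\le\omega(\eps_h)|k|^2,\qquad |E_{h+1}-E_h|\le\omega(\eps_h)\eps_h|k|^2 .
\end{equation}
The second inequality uses the first, the second part of \eqref{eq:contr}, and Lemma \ref{lm:defect}.

\smallskip
\emph{Step 2: the limit.}
Let $h_*$ be the first $h\ge h_0$ with $|k|\theta_h\ge1$, so that $|k|h_*=O(1)$. For $h\ge h_*$ we have $|k|\le\eps_h\le2|k|$, and \eqref{eq:near} shows that $v_h\in S(|k|)$. By \eqref{eq:contr} with $\eps=|k|$, the differences $v_{h+1}-v_h$ decay geometrically. So $v_h$ converges, locally uniformly in $k$, to a fixed point $v_\infty=a(1-T(z))\in S(|k|)$ of $G_k$. Since $m_h\to k+\alpha k^2/2$, part (a) follows from \eqref{eq:E}.

Note also that $R_h=E_h-\lim_jE_j$. Hence \eqref{eq:E} proves (b) for $h_0\le h\le h_*$.

\smallskip
\emph{Step 3: exponential decay.}
Let $h\ge h_*$, and write $Y_h=Y(\theta_h,k)$. We have $v_{h+1}-v_\infty=A_h(v_h-v_\infty)$, where $A_h$ is the average of $G_k'$ over the segment $[v_\infty,v_h]\subset S(|k|)$. Thus $|A_h|\le1-c_1|k|$ and $A_h-1=O(|k|)$. By \eqref{eq:G'}, \eqref{eq:E} and part (a),
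\begin{align*}
A_h&=1-(v_h+v_\infty)+\beta(v_h^2+v_hv_\infty+v_\infty^2)-k^2/a+O(\omega(|k|)|k|^2)\\
&=1-(V+k)+\rho U+\beta V(V+k)+O(\omega(|k|)|k|^2),
\end{align*}
where we again used $\beta=\alpha+1/a$. Multiply by $Y_h=V-k-\rho U$. By Lemma \ref{lm:traj}(b), $V-k=O(|k|e^{-c|k|h})$ and $U=O(|k|^2e^{-c|k|h})$. Therefore
\[
(A_h-1)Y_h=-W+2\rho VU+\beta VW+O\bigl(\omega(|k|)|k|^3e^{-c|k|h}\bigr).
\]
By Lemma \ref{lm:step}, $Y_{h+1}-Y_h=m_{h+1}-m_h$ has the same expansion. Since $R_h=v_h-v_\infty-Y_h$, it follows that
\begin{equation}\label{eq:Rrec}
|R_{h+1}-A_hR_h|\le\omega(|k|)|k|^3e^{-c|k|h}.
\end{equation}
We may assume that $c\le c_1/2$, and that $|R_{h_*}|\le\omega(|k|)|k|^2e^{-c|k|h_*}$. Put $K=\max(1,2/c_1)$. Then
\[
(1-c_1|k|)K+|k|\le Ke^{-c|k|},
\]
and induction on \eqref{eq:Rrec} gives $|R_h|\le K\omega(|k|)|k|^2e^{-c|k|h}$ for all $h\ge h_*$. The bound for $R_{h+1}-R_h$ follows from this, \eqref{eq:Rrec} and $A_h-1=O(|k|)$.
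\end{proof}

\section{Distribution of the height}\label{s:dist}

We first describe the distribution in terms of the clock $\theta_h$. Put $\Psi_n=\Theta+\rho\,\Xi_0/N$.

\begin{lm}\label{lm:transfer}
As $\min(n,h)\to\infty$,
\begin{equation}\label{eq:t1}
\P(H_n<h)=\Psi_n(\theta_h/N)+o(N^{-1})e^{-ch/N}.
\end{equation}
Uniformly for $h/N$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{eq:t2}
\P(H_n=h)=\Psi_n(\theta_{h+1}/N)-\Psi_n(\theta_h/N)+o(N^{-2}).
\end{equation}
\end{lm}

\begin{proof}
We have $\P(H_n\ge h)=[z^n](T-T_h)\big/[z^n]T$. Fix $R>1$ close to $1$. From the disc $|z|\le R$ remove, for each $\lambda$ with $\lambda^d=1$, the disc $|z-\lambda|<1/n$ and the wedge $|\arg(z/\lambda-1)|<\pi/3$. Call the remaining compact set $\Omega_n$.

Theorem \ref{thm:A} and \eqref{eq:sym} apply to the points of $\Omega_n$ within distance $k_0^2/a$ of some $\lambda$. If $R$ is close enough to $1$, Lemma \ref{lm:away} and compactness cover all other points. Thus every $T_h$ is holomorphic near $\Omega_n$, and $T_h\to T$ uniformly on $\Omega_n$. So Cauchy's formula for the coefficients of $T-T_h$ and $T$ holds on $\partial\Omega_n$.

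On the arcs of $\partial\Omega_n$ where $|z|=R$, the same results give $T-T_h=O(e^{-ch})$. These arcs contribute $O(R^{-n}e^{-ch})$. The $d$ notches contribute equally, by \eqref{eq:sym} and $n\equiv1\pmod d$.

In the notch at $1$, put $z=1-\zeta/n$, so that $k=\kappa/N$ with $\kappa=\sqrt\zeta$. Then $\zeta$ runs over the part of $\cH$ where $|\zeta|\le t_0n$, for a fixed small $t_0>0$. On this part,
\begin{equation}\label{eq:kernel}
(1-\zeta/n)^{-n-1}=e^\zeta+O(n^{-1}e^{-c|\zeta|}),\qquad e^\zeta=O(e^{-c|\zeta|}).
\end{equation}
Write $a(T-T_h)=Y(\theta_h,\kappa/N)+R_h$. Since $|\kappa|\ge1$, Theorem \ref{thm:A} bounds the integral of the term $R_h$ by a constant times
\[
N^{-2}e^{-ch/N}\int_{\cH}\omega\Bigl(\frac1{\theta_h}+\frac{|\kappa|}N\Bigr)|\zeta|e^{-c|\zeta|}\,|d\zeta|=o(N^{-2})e^{-ch/N}.
\]
In the term $Y$ we replace the kernel by $e^\zeta$ and integrate over all of $\cH$. By \eqref{eq:kernel} and Lemma \ref{lm:traj}(b), this costs $O(n^{-1}h^{-1}e^{-ch/N})$. By \eqref{eq:ThetaL}, we have $N\cL[Y(\theta_h,\kappa/N)]=1-\Psi_n(\theta_h/N)$. Altogether,
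\begin{equation}\label{eq:num}
a[z^n](T-T_h)=\frac d{2\sqrt\pi\,nN}\Bigl(1-\Psi_n(\theta_h/N)+o(N^{-1})e^{-ch/N}\Bigr).
\end{equation}

For the denominator we use $aT=a-k-\alpha k^2/2+O(\omega(|k|)|k|^2)$ in the notch. The constant term contributes $O(R^{-n})$, because $z^{-n-1}$ has a primitive. Treating the other terms as above and using \eqref{eq:L}, we find
\begin{equation}\label{eq:den}
a[z^n]T=\frac d{2\sqrt\pi\,nN}\bigl(1+o(N^{-1})\bigr).
\end{equation}
Since $1-\Psi_n(\theta_h/N)=O(e^{-ch/N})$, dividing \eqref{eq:num} by \eqref{eq:den} gives \eqref{eq:t1}.

For \eqref{eq:t2}, apply the same argument to $T_{h+1}-T_h$, with $h\asymp N$. The difference $R_h-R_{h+1}$ contributes $o(N^{-3})$ to the integral, and changing the kernel costs $O(n^{-1}h^{-2})$. The main term in \eqref{eq:t2} is $O(N^{-1})$, so the error from \eqref{eq:den} is $o(N^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
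Suppose first that $h\ge\sqrt N$. By Lemma \ref{lm:clock}, we have $C_h-C_{\lfloor N\rfloor}=o(1)(1+|\log x|)$, and so
\begin{equation}\label{eq:shift}
\theta_h-h=L_n+\rho\log x+o(1)(1+|\log x|).
\end{equation}
Moreover $\theta_h-h=O(\log h)$, so $\theta_h/N\in[x/2,2x]$ for large $n$. Taylor's formula and Lemma \ref{lm:special} give
\[
\Psi_n(\theta_h/N)=\Theta(x)+\frac{(\theta_h-h)\Theta'(x)+\rho\,\Xi_0(x)}N+O\Bigl(\frac{\log^2h}{N^2}e^{-cx-c/x^2}\Bigr).
\]
Insert \eqref{eq:shift}, and recall that $\Xi=\Xi_0+\Theta'\log x$. Powers of $|\log x|$ are absorbed by the factor $e^{-cx-c/x^2}$, which also bounds $\Theta'$. Now \eqref{eq:B1} follows from \eqref{eq:t1}.

If $h<\sqrt N$, then $\P(H_n<h)\le\P(H_n<\lceil\sqrt N\rceil)=o(N^{-1})$, by the case just proved. The explicit terms in \eqref{eq:B1} are $O(e^{-cN})$ by Lemma \ref{lm:special}. So \eqref{eq:B1} holds in this range as well.

Finally, let $x$ stay in a compact subset of $(0,\infty)$. Then $\theta_{h+1}-\theta_h=1+\rho/(Nx)+o(N^{-1})$. By \eqref{eq:t2}, \eqref{eq:shift} and Taylor's formula, $\P(H_n=h)$ equals
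\[
\frac{\Theta'(x)}N+\frac{(L_n+\rho\log x+\frac12)\Theta''(x)+\rho\,\Theta'(x)/x+\rho\,\Xi_0'(x)}{N^2}+o(N^{-2}).
\]
This is \eqref{eq:B2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
By \eqref{eq:B1}, the supremum equals
\[
|L_n|\bigl(\|\Theta'\|_\infty+o(1)\bigr)N^{-1}+O(N^{-1}).
\]
By Lemma \ref{lm:clock}, $L_n=\rho\log N+o(\log N)$.
\end{proof}

\section{Moments of the height}\label{s:mom}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We sum \eqref{eq:B1} in the identity $\E H_n=\sum_{h\ge1}\P(H_n\ge h)$. The error terms add up to $o(1)$. By Lemma \ref{lm:special} and the trapezoidal rule,
\begin{gather*}
\sum_{h\ge1}\bigl(1-\Theta(h/N)\bigr)=\sqrt\pi N-\tfrac12+O(N^{-1}),\\
\frac1N\sum_{h\ge1}\Theta'(h/N)=1+O(N^{-1}),\qquad \frac1N\sum_{h\ge1}\Xi(h/N)=\frac\gamma2+O(N^{-1}).
\end{gather*}
Since $L_n=O(\log n)$, we conclude that
\begin{equation}\label{eq:mean}
\E H_n=\sqrt\pi N-L_n-\frac{\rho\gamma}2-\frac12+o(1).
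\end{equation}
As $N^2=2n/\sigma^2$, this is \eqref{eq:C}. The assertions about $C_{\lfloor N\rfloor}$ follow from Lemma \ref{lm:clock}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:var}]
We treat $\E H_n^2=\sum_{h\ge1}(2h-1)\P(H_n\ge h)$ in the same way. Lemma \ref{lm:special} and the identity $\int_0^\infty x\Theta'\,dx=\sqrt\pi$ give
\[
\E H_n^2=\frac{\pi^2}3N^2-2\sqrt\pi N\Bigl(\frac12+L_n+\rho\Bigl(\frac\gamma2+1-\log2\Bigr)\Bigr)+o(N).
\]
Subtracting the square of \eqref{eq:mean} completes the proof.
\end{proof}

\end{document}
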